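\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bt}{\boxtimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\eu}{eu}

\begin{document}

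\title[]{Kitaev models based on arbitrary unitary quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Kitaev model with commuting local projectors for every finite dimensional $C^*$-quantum groupoid $H$. A local circuit of depth two carries its ground states onto those of the Levin-Wen model based on $\Rep(H)$, and a Fourier transform identifies it with the model based on $H^*$ on the dual lattice. This proves a conjecture of Buerschaper, Christandl, Kong and Aguado. We also describe all excited states: the solutions of any set of vertex and plaquette constraints form the Turaev-Viro space of a subsurface with explicit boundary labels. This gives the degeneracy of every energy level.
\end{abstract}

\maketitle

\section{Introduction}

Kitaev's quantum double model \cite{Kit} is an exactly solvable lattice Hamiltonian built from a finite group. It was extended to $C^*$-Hopf algebras in \cite{BMCA}. A Fourier transform on the edges relates it to the Levin-Wen model \cite{LW} of the representation category \cite{BA,BCKA}. Balsam and Kirillov \cite{BK} identified its ground states, and its excitations at disjoint sites, with vector spaces of the Turaev-Viro TQFT.

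Representation categories of Hopf algebras have integral dimensions, so they account for only some Levin-Wen models. Buerschaper, Christandl, Kong and Aguado \cite{BCKA} conjectured that (i) every Levin-Wen model comes from a Kitaev model based on a $C^*$-quantum groupoid (weak Hopf $C^*$-algebra), and that (ii) the electric-magnetic duality between $H$ and $H^*$ persists for these models.

Chang \cite{Ch} treated (i) for the Kitaev-Kong quantum groupoid $H_\C$ \cite{KK}. His theorem identifies the two ground state spaces when $\C$ is multiplicity free and its simple objects are self-dual with trivial Frobenius-Schur indicators. Jia, Tan, Kaszlikowski and Chang \cite{JTKC} developed the model for quantum groupoids whose Haar integral is cocommutative. This condition forces $S^2=\id$ and excludes, for instance, the Fibonacci category. Quantum groupoids also enter the study of multi-fusion string-nets \cite{JTK}. They underlie the tensor network states of \cite{M+}, which have commuting parent Hamiltonians in the biconnected case \cite{OPR}; these are different lattice models.

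In this paper $H$ is an arbitrary finite dimensional $C^*$-quantum groupoid. We define a Hamiltonian
$$\mathcal H^K=-\sum_\bv A^K_\bv-\sum_\bp B^K_\bp$$
on a lattice of any valence and show that its terms are commuting projections (Theorem \ref{thm:comm}). Its ground states are unitarily and locally equivalent to those of the Levin-Wen model based on $\Rep(H)$ (Theorem \ref{thm:ground}). This removes all three hypotheses of \cite{Ch}, as well as the restriction to $H_\C$, and the unit object need not be simple. Part (ii) of the conjecture is Theorem \ref{thm:dual}.

We then go beyond the ground states. For any set of vertices and plaquettes, the common fixed space of the corresponding projections is a Turaev-Viro space of a surface with boundary (Theorem \ref{thm:all}). This determines the whole spectrum with its multiplicities, which to our knowledge was available only for group algebras \cite{R+}.

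One of our edge operators contains a pivotal element that is absent in \cite{Ch}. Remark \ref{rem:g} shows that the terms need not commute without it. The use of a pivotal element to reverse an edge goes back, for Hopf monoids, to Meusburger and Vo\ss{} \cite{MV}. Our cocommutative projections generalize those of \cite{Ch}, and similar elements appear in \cite{M+}. The comparison with string-nets follows the plan of \cite{BA,BK}. The main step is an identity at a single corner of a plaquette (Proposition \ref{prop:corner}), which replaces all calculation with $6j$-symbols.

The paper is organized as follows. Section 2 recalls string-nets and Levin-Wen models. Section 3 prepares the required facts on $C^*$-quantum groupoids, and Section 4 constructs the model. Sections 5, 6 and 7 treat the ground states, the duality and the excited states.

\section{Levin-Wen models based on unitary multi-fusion categories}

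Let $\Sigma$ be a closed connected oriented surface. A \emph{lattice} $\Gamma$ is a finite graph in $\Sigma$ with oriented edges whose complement is a union of discs, the plaquettes. A \emph{corner}, or site, $(\bv,\bp)$ is the angle between two consecutive half-edges at a vertex $\bv$, lying in a plaquette $\bp$. We require each vertex and each plaquette to have at least two corners. Half-edges at a vertex and sides of a plaquette are listed counterclockwise. Thickening $\Gamma$ divides $\Sigma$ into vertex discs, edge bands and plaquette discs.

Let $\C$ be an indecomposable unitary multi-fusion category, with tensor product $\bt$, unit $\one=\bigoplus_{i=1}^r\one_i$ and blocks $\C_{ij}=\one_i\bt\C\bt\one_j\ne0$. Fusion categories are the case $r=1$. We use the spherical structure in which the left and right dimensions of a simple object $X$ are the same positive number $d_X$. The trace on $\End(\one)$ is fixed by $\tr(\id_{\one_i})=1$.

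Put $R_{ij}=\sum_{X\in\Irr\C_{ij}}d_X[X]$. Frobenius reciprocity gives $[Y]R_{ij}=d_YR_{hj}$ for simple $Y\in\C_{hi}$. Taking dimensions and duals, we see that $D^2=\sum_{X\in\Irr\C_{ij}}d_X^2$ does not depend on $i,j$. Hence the $\omega_{ij}=R_{ij}/D^2$ are matrix units, and
$$\omega=\frac1r\sum_{i,j}\omega_{ij}=\frac1{rD^2}\sum_{X\in\Irr\C}d_X[X]$$
is an idempotent.

For a compact oriented surface $F$, the string-net space $\Sk(F)$ is spanned by $\C$-labelled graphs with given boundary values, modulo the relations that hold in discs \cite{Kir}. When $r>1$, the regions of a graph carry colours $1,\dots,r$.

String-nets on annuli are the morphisms of a category whose objects are circles with labelled points. Let $\A$ be its completion under direct sums and idempotents, and let $I(N)\in\A$ be the circle with one point labelled $N$. Boundary circles of $F$ may be labelled by objects $M$ of $\A$. We regard these labels as incoming, so that an annulus with label $M$ and outgoing legs $X_1,\dots,X_n$ has string-net space $\A(M,I(X_1\bt\dots\bt X_n))$.

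The category $\A$ is the completed horizontal trace of $\C$. By the universal property of this trace \cite{BPW}, a linear functor from $\A$ to vector spaces is the same as a linear functor $W$ on $\C$ with natural isomorphisms
\begin{equation}\label{eq:trace}
\sigma_{X,Y}:W(X\bt Y)\to W(Y\bt X),\qquad
\sigma_{X,Y\bt Z}=\sigma_{Z\bt X,Y}\,\sigma_{X\bt Y,Z}.
\end{equation}
Here $\sigma$ is the action of rotating the circle.

\begin{lemma}\label{lem:sk}
(a) If $F'$ is $F$ cut along an arc joining unmarked boundary points, then $\Sk(F)=\bigoplus_{X\in\Irr\C}\Sk(F';X,X^*)$.

(b) Let $F^\circ$ be $F$ with an open disc removed, and let $B^Z$ add a loop labelled $Z$ around the hole. Then $\Sk(F^\circ)\to\Sk(F)$ restricts to an isomorphism on the image of $B^\omega$.

(c) $\A$ is equivalent to the Drinfeld center $Z(\C_{11})$, and $\Sk(F;M_1,\dots,M_b)$ is the Turaev-Viro space $Z_{TV}(F;M_1,\dots,M_b)$ of $\C_{11}$.
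\end{lemma}

\begin{proof}
For $r=1$ this is \cite[\S\S3, 5--7]{Kir}. We explain the passage to general $r$.

(a) Graphs transverse to the arc, modulo moving coupons across it, form the coend of $\Sk(F';X,X^*)$ over $X$. By semisimplicity this is the stated direct sum.

(b) A contractible $\omega$-loop has value $1$. A strand can be slid across a hole encircled by an $\omega$-loop: the proof in \cite[Corollary 3.5]{Kir} uses only the decomposition of an identity morphism and the equality of left and right traces. So the inverse map is obtained by pushing a graph off the disc and adding an $\omega$-loop.

(c) Let $F$ be connected with nonempty boundary, and suppose that all boundary arcs have colour $1$. Cut $F$ into discs. Every cut ends on the boundary, so only labels in $\C_{11}$ occur in (a), and $\Sk(F)$ is the string-net space of $\C_{11}$. In particular the annular category of $\C_{11}$ is a full subcategory of that of $\C$.

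Now let $N\in\C_{ij}$ be simple. If $i\ne j$, then $I(N)=0$. If $i=j$, choose a simple $R\in\C_{1i}$. Then $I(N)$ is a summand of $I(N\bt R^*\bt R)\cong I(R\bt N\bt R^*)$, whose label lies in $\C_{11}$. So the two completions agree, and so do the string-net spaces with arbitrary labels.

For closed $F$, use (b). The matrix units identify the image of $B^\omega$ with that of $B^{\omega_{11}}$, which is the string-net space of $F$ for $\C_{11}$.
\end{proof}

Since $\A$ is semisimple, a functor \eqref{eq:trace} with finite dimensional values has the form $W(X)=\A(M,I(X))$ for an object $M\in\A$, unique up to isomorphism.

A \emph{labelling} $l$ of $\Gamma$ assigns an object $X_e$ to each edge $e$. The half-edge at the head of $e$ carries $X_e$, and the one at the tail carries $X_e^*$. In the Levin-Wen model \cite{LW,Kon,C+}, the states that satisfy the vertex constraints form the space
$$\LL_0^{LW}=\bigoplus_{l\text{ simple}}\ \bigotimes_\bv\Hom(\one,X_1\bt\dots\bt X_n),$$
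where $X_1,\dots,X_n$ are the objects on the half-edges at $\bv$. The sum is orthogonal, and the inner product on a summand is
\begin{equation}\label{eq:LWip}
\prod_e\frac{rD^2}{d_{X_e}}\ \prod_\bv\tr(\phi_\bv^\dagger\psi_\bv).
\end{equation}
By Lemma \ref{lem:sk}(a), $\LL_0^{LW}$ is the string-net space of the thickened lattice. The plaquette operator $B^{LW}_\bp$ adds an $\omega$-loop in $\bp$. The ground state space $\G^{LW}(\Sigma,\Gamma)$ is the common fixed space of these operators, and it equals $Z_{TV}(\Sigma)$ by Lemma \ref{lem:sk}(b),(c).

\section{$C^*$-quantum groupoids}

\subsection{Basic facts}
Let $H$ be a finite dimensional $C^*$-quantum groupoid, with comultiplication $\Delta(h)=h_{(1)}\otimes h_{(2)}$, counit $\eps$ and antipode $S$. The axioms and the facts in this subsection can be found in \cite{BNS,BS,NV}. We assume that $H$ is not a direct sum of two quantum groupoids; direct sums are covered at the end of the paper. The dual $H^*$ is a $C^*$-quantum groupoid with $\alpha^*(h)=\overline{\alpha(S(h)^*)}$, and we mark its structure by hats.

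The counital maps are $\eps_t(h)=h_{(1)}S(h_{(2)})$ and $\eps_s(h)=S(h_{(1)})h_{(2)}$. Their images $H_t$ and $H_s$ are commuting $*$-subalgebras exchanged by $S$, and $\Delta(1)\in H_s\otimes H_t$. For $z\in H_t$, $y\in H_s$ and $h,x\in H$,
\begin{gather}
\Delta(z)=(z\otimes1)\Delta(1),\qquad \Delta(y)=(1\otimes y)\Delta(1),\label{eq:base}\\
(S(z)\otimes1)\Delta(1)=(1\otimes z)\Delta(1),\label{eq:sep}\\
\eps_s(h_{(1)})\otimes h_{(2)}=1_{(1)}\otimes h1_{(2)},\qquad
\eps_t(h_{(1)})\otimes h_{(2)}=S(1_{(1)})\otimes1_{(2)}h.\label{eq:counital}
\end{gather}
Also $\eps(xh)=\eps(x\eps_t(h))$, $\eps_t(y)=S(y)$ and $S(h)^*=S^{-1}(h^*)$. In particular $S$ is the identity on the commutative algebra $H_t\cap H_s$.

The unitary $H$-modules form an indecomposable unitary multi-fusion category $\C=\Rep(H)$, with $X\bt Y=\Delta(1)(X\otimes Y)$. We write $x\bt y=\Delta(1)(x\otimes y)$. The projection $\Delta^{n-1}(1)$ onto $X_1\bt\dots\bt X_n$ is the product of the commuting projections $\Delta(1)$ on neighbouring factors.

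The unit object is $H_t$, with $h\cdot z=\eps_t(hz)$ and $(z,z')=\eps(z^*z')$. The unit isomorphisms are induced by $\eps\otimes\id$ and $\id\otimes\eps$. We have $\one_i=\pi_iH_t$, where $\pi_1,\dots,\pi_r$ are the minimal projections of $H_t\cap Z(H)$. A vector $u$ is \emph{invariant} if $hu=\eps_t(h)u$ for all $h$. The invariant vectors of $X$ are the vectors $\phi(1)$ with $\phi\in\Hom(\one,X)$, and $\phi(z)=z\phi(1)$.

Finally, by \cite[\S4]{BNS} there is a positive invertible $k\in H_t$ such that
\begin{equation}\label{eq:k}
S^2(h)=ghg^{-1},\qquad g=k^{-1}S(k).
\end{equation}
(In the notation of \cite{BNS}, one can take $k=g_L^{-1}$.) It follows that $S^2(k)=k$, that $S(k)$ and $g$ are positive, and that $S(g)=g^{-1}$. By \eqref{eq:base} and \eqref{eq:sep}, $\Delta(g)=(g\otimes g)\Delta(1)=\Delta(1)(g\otimes g)$.

\subsection{The spherical structure}
Let $X^*$ be the dual vector space of $X$, with action $(hf)(x)=f(S^{-1}(h)x)$. It is a unitary module when the norm of $f$ is taken to be the usual norm of $f\circ g^{-1/2}$. For dual bases $e_a,e^a$, the vector $c_X=\sum_ae^a\otimes e_a$ is invariant and defines $\coev_X:\one\to X^*\bt X$. For the corresponding $\ev_X:X\bt X^*\to\one$, the functional $\eps\circ\ev_X$ is contraction. The obvious pairing identifies $(X\bt Y)^*$ with $Y^*\bt X^*$.

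The unitary maps $J:X\to X^{**}$, $(Jx)(f)=f(g^{-1}x)$, form a pivotal structure. Its second coevaluation $\coev'_X:\one\to X\bt X^*$ sends $1$ to $\sum_age_a\otimes e^a$.

\begin{lemma}\label{lem:flip}
Let $\phi\in\Hom(\one,X\bt Y)$, and let $\phi'\in\Hom(\one,Y\bt X)$ be its rotation. Then $\phi'(k)$ is obtained from $\phi(k)$ by flipping the tensor factors.
\end{lemma}

\begin{proof}
Write $\phi=(t\bt\id)\coev_Y$ with $t:Y^*\to X$. Then $\phi'=(\id\bt t)\coev'_Y$, so it suffices to treat $\phi=\coev_Y$. We have
$$\coev_Y(k)=\sum_a ke^a\otimes e_a=\sum_a e^a\otimes S^{-1}(k)e_a,\qquad
\coev'_Y(k)=\sum_a kge_a\otimes e^a,$$
and $kg=S(k)=S^{-1}(k)$.
\end{proof}

Let $q_\mu$ be the minimal projections of $H_t\cap H_s$.

\begin{lemma}\label{lem:norm}
There is a unique positive invertible $k\in H_t$ satisfying \eqref{eq:k} such that $\eps(\pi_ik^2)=1$ for all $i$ and $\eps(q_\mu k^2)$ is independent of $\mu$. For this $k$, the structure $J$ is the spherical structure of Section 2. Moreover $(\phi(k),\psi(k))=\tr(\phi^\dagger\psi)$ for $\phi,\psi\in\Hom(\one,X)$, and $\|\coev_X(k)\|^2=d_X$ for simple $X$.
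\end{lemma}

\begin{proof}
Start with any $k$ as in \eqref{eq:k}. For simple $X\in\C_{ij}$, let $d_X$ be the scalar by which $\ev_{X^*}(\id\bt J)\coev_X$ acts on $\one_j$. The two pivotal dimensions of $X$ are $d_X$ and $d_{X^*}$. Evaluating at $1$ and applying $\eps$ gives
$$d_X\,\eps(\pi_j)=\Tr_X(g^{-1})=\|c_X\|^2.$$
So $\coev_X^\dagger\coev_X=d_X>0$ on $\one_j$. The flip and $J$ are unitary, so Lemma \ref{lem:flip} gives
\begin{equation}\label{eq:dd}
d_X\,\eps(\pi_jk^2)=\|\coev_X(k)\|^2=\|\coev_{X^*}(k)\|^2=d_{X^*}\,\eps(\pi_ik^2).
\end{equation}

Multiplying $k$ by a positive combination of the $\pi_i$ preserves \eqref{eq:k}. We can thus make $\eps(\pi_ik^2)$ independent of $i$, and then $d_X=d_{X^*}$. Next multiply $k$ by a positive combination of the $q_\mu$ to make $\eps(q_\mu k^2)$ independent of $\mu$. This does not change $g$ or $d_X$, so by \eqref{eq:dd} the numbers $\eps(\pi_ik^2)$ remain equal. Rescale them to $1$. The formula for inner products follows, because $\phi^\dagger\psi$ is a scalar on each $\one_i$ and $\|\pi_ik\|=1$.

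If $k'$ is a second solution, then $g'=t_Xg$ on each simple $X$, with $t_X>0$ and $t_{X^*}=t_X^{-1}$. Both structures are spherical, so $t_X=1$. Then $k'k^{-1}=S(k')S(k)^{-1}$ lies in $H_t\cap H_s$, and the normalizations force it to be $1$.
\end{proof}

We fix this $k$ from now on.

\subsection{Cocommutative projections}
Let $\Lambda\in H$ act on each $\one_i$ as the orthogonal projection onto $\mathbb C\pi_ik$, and as zero on all other simple modules. Thus
\begin{equation}\label{eq:Lambda}
\Lambda X=\{\phi(k):\phi\in\Hom(\one,X)\}
\end{equation}
for every module $X$. Further put
$$E=1_{(1)}1_{(2)},\qquad
\lambda=\frac1{rD^2}\sum_{X\in\Irr\C}d_X\Tr_X,\qquad \chi(x)=\lambda(gx).$$
For a Hopf algebra, $k=g=E=1$, and $\Lambda$ and $\lambda=\chi$ are the Haar integrals.

\begin{lemma}\label{lem:cocom}
$\Lambda$ and $E$ are cocommutative projections in $H$. For $n\geq2$, $\Delta^{n-1}(E)$ is the product of the $n$ projections $\Delta(1)$ on cyclically neighbouring factors. The functional $\lambda$ is an $S$-invariant faithful positive trace, and it is a projection in $H^*$.
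\end{lemma}

\begin{proof}
On $X\otimes Y$, the element $\Delta(\Lambda)$ is the orthogonal projection onto $\Lambda(X\bt Y)$. By Lemma \ref{lem:flip} the flip carries this subspace onto $\Lambda(Y\bt X)$. So $\Delta^{op}(\Lambda)=\Delta(\Lambda)$.

Multiplication $H_s\otimes H_t\to H$ is a $*$-homomorphism, so $E$ is a projection. By \eqref{eq:base},
$$\Delta^{n-1}(E)=(1_{(2)}\otimes1\otimes\dots\otimes1\otimes1_{(1)})\,\Delta^{n-1}(1).$$
This is the stated product, and for $n=2$ it is symmetric.

The claims about $\lambda$ follow from $\Tr_X\Tr_Y=\Tr_{X\bt Y}$, $\omega^2=\omega$, $\Tr_X\circ S^{-1}=\Tr_{X^*}$ and $d_X=d_{X^*}>0$.
\end{proof}

\begin{lemma}\label{lem:int}
$\chi$ is a left integral, that is, $\alpha\chi=(\alpha\circ\eps_t)\chi$ for all $\alpha\in H^*$. For $h,x\in H$,
\begin{align}
x_{(1)}\,\chi(hx_{(2)})&=S(h_{(1)})\,\chi(h_{(2)}x),\label{eq:left}\\
\chi(hx_{(1)})\,gx_{(2)}g&=\chi(h_{(1)}x)\,S(h_{(2)}).\label{eq:right}
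\end{align}
\end{lemma}

\begin{proof}
Put $\ell=rD^2k^{-1}\Lambda k^{-1}$, and let $X,Y$ be simple. Then $\Delta(\Lambda)$ vanishes on $Y\otimes X$ unless $Y\cong X^*$. On $X^*\otimes X$ it is the projection onto the vector $(k\otimes1)c_X$, of squared norm $d_X$. So $\Delta(\ell)$ acts there as $rD^2d_X^{-1}|c_X\rangle\langle c_X|$.

Take for $e_a$ an orthonormal eigenbasis of $g$, with eigenvalues $g_a$. The vectors $\sqrt{g_a}\,e^a$ are orthonormal in $X^*$. It follows that $\ell_{(1)}\chi(\ell_{(2)})=1$ and that the map $\beta\mapsto\ell_{(1)}\beta(\ell_{(2)})$ is injective on $H^*$. This map sends $\alpha\chi$ to $1_{(1)}\alpha(1_{(2)})$, which depends only on $\alpha|_{H_t}$. Hence $\alpha\chi=(\alpha\circ\eps_t)\chi$, or equivalently
$$y_{(1)}\chi(y_{(2)})=\eps_t(y_{(1)})\chi(y_{(2)})\qquad(y\in H).$$

By the first identity of \eqref{eq:counital}, $S(h_{(1)})h_{(2)}x_{(1)}\chi(h_{(3)}x_{(2)})$ equals the left side of \eqref{eq:left}. By the last display with $y=h_{(2)}x$ and the second identity of \eqref{eq:counital}, it also equals $S(h_{(1)})S(1_{(1)})\chi(1_{(2)}h_{(2)}x)$, which is the right side.

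Replacing $h$ by $g^{-1}h$ turns \eqref{eq:left} into $x_{(1)}\lambda(hx_{(2)})=S(h_{(1)})g\,\lambda(h_{(2)}x)$. Substitute $S(x)$ and $S(gh)$ for $x$ and $h$ to get $S(x_{(2)})\chi(hx_{(1)})=g^2h_{(2)}\chi(h_{(1)}x)$. Applying $S^{-1}$ and multiplying by $g$ on both sides gives \eqref{eq:right}.
\end{proof}

\section{Kitaev models based on $C^*$-quantum groupoids}

\subsection{Edge operators}
Give $H$ the inner product $(x,y)=\chi(x^*y)$, and put $\LL^K=\bigotimes_{\text{edges}}H$. For $h\in H$ and $\alpha\in H^*$ define
\begin{align*}
L_+^hx&=hx,& T_+^\alpha x&=\alpha(x_{(2)}g)\,x_{(1)},\\
L_-^hx&=xS(h),& T_-^\alpha x&=\alpha(S^{-1}(x_{(1)}))\,x_{(2)}.
\end{align*}
The operators $L_+,L_-,T_-,T_+$ are attached to the head, the tail, the left side and the right side of an edge, respectively. Reversal of an edge is implemented by $Ux=g^{-1}S(x)$.

\begin{lemma}\label{lem:star}
$U$ is a unitary involution that exchanges $L_+$ with $L_-$ and $T_+$ with $T_-$. The $L_\pm$ are commuting $*$-representations of $H$, and the $T_\pm$ are commuting $*$-representations of $H^*$.
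\end{lemma}

\begin{proof}
We have $U^2x=g^{-1}S^2(x)g=x$ and $U(hUx)=xS(h)$. Also $\Delta(Ux)=Ux_{(2)}\otimes Ux_{(1)}$ and $S^{-1}(Ux)=xg$, so $UT_-^\alpha U=T_+^\alpha$. Next,
$$(Ux,Uy)=\lambda\big(gS^{-1}(x^*)g^{-2}S(y)\big)=\lambda\big(S(ygx^*)\big)=(x,y).$$
Clearly $L_+$ is a $*$-representation and $T_-$ is a representation. By \eqref{eq:left},
\begin{equation}\label{eq:T}
\chi(h\,T_-^\alpha x)=\alpha(h_{(1)})\chi(h_{(2)}x).
\end{equation}
With $h=y^*$ this says $(y,T_-^\alpha x)=(T_-^{\alpha^*}y,x)$. Conjugation by $U$ gives the claims for $L_-$ and $T_+$. The commutation follows from associativity and coassociativity.
\end{proof}

For any module $X$ and $x\in X$, $f\in X^*$, define $[x,f]\in H$ by
$$\chi(h[x,f])=f(hx)\qquad(h\in H).$$
For a morphism $t$ we have $[tx,f]=[x,f\circ t]$.

\begin{lemma}\label{lem:fourier}
The map $x\otimes f\mapsto[x,f]$ gives an orthogonal decomposition $H=\bigoplus_{X\in\Irr\C}X\otimes X^*$, in which the inner product of $X\otimes X^*$ is multiplied by $rD^2/d_X$. Moreover
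$$L_+^h[x,f]=[hx,f],\qquad L_-^h[x,f]=[x,hf],\qquad U[x,f]=[f,Jx].$$
If $\alpha(h)=\zeta(hu)$ with $u\in Z$ and $\zeta\in Z^*$, then
$$T_-^\alpha[x,f]=[u\bt x,\,f\bt\zeta].$$
\end{lemma}

\begin{proof}
For simple $X$, the element $[x,f]$ acts on $X$ by $x'\mapsto rD^2d_X^{-1}f(g^{-1}x')x$, and by zero on the other simple modules. This gives the first claim. The formula for $L_+$ is immediate. For $U$, note that $\chi(h\,Uy)=\lambda(yS(h))=\chi(S^{-1}(h)g^{-1}y)$. For $y=[x,f]$ this is $(Jx)(hf)$. The formula for $L_-$ follows by conjugation, and the one for $T_-$ is \eqref{eq:T}.
\end{proof}

Thus $U$ acts exactly as the reversal of a strand in a string-net.

\subsection{The Hamiltonian}
For a corner $(\bv,\bp)$ put
$$A_h(\bv,\bp)=L^{h_{(1)}}\cdots L^{h_{(n)}},\qquad
B_\alpha(\bv,\bp)=T^{\alpha_{(1)}}\cdots T^{\alpha_{(m)}}.$$
The factors act on the half-edges at $\bv$, respectively on the sides of $\bp$, taken counterclockwise from the corner. For cocommutative $h$ and $\alpha$ the starting corner does not matter. Define
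$$A_\bv^K=A_\Lambda(\bv,\bp),\qquad B_\bp^K=B_\lambda(\bv,\bp),\qquad B_\bp^Z=B_{\Tr_Z}(\bv,\bp).$$
By Lemma \ref{lem:star}, a change of edge orientations conjugates all these operators by a product of $U$'s. For a corner $c$, let $C_c$ be the action of $\Delta(1)$, through $L_\pm$, on the two half-edges before and after $c$. The $C_c$ are commuting projections.

For any labelling $l$, the maps $[\,\cdot\,,\cdot\,]$ give a map $\Phi_l$ from the tensor product of all half-edge modules to $\LL^K$. It intertwines the action of $H$ on each half-edge with $L_\pm$. The $\Phi_l$ with simple labels decompose $\LL^K$ as a direct sum.

\begin{prop}\label{prop:corner}
Let $l'$ be obtained from $l$ by adding a strand labelled $Z$ along each side of $\bp$. Then $B_\bp^Z\Phi_l(\xi)=\Phi_{l'}(\xi')$, where $\xi'$ is obtained from $\xi$ by applying at each corner of $\bp$ the map
$$X\otimes Y\xrightarrow{\ \Delta(1)\ }X\bt Y\xrightarrow{\ \id\bt\coev_Z\bt\id\ }X\bt Z^*\bt Z\bt Y.$$
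Here $X$ and $Y$ are the modules on the half-edges before and after the corner.
\end{prop}

\begin{proof}
Choose dual bases $u_a,\zeta^a$ of $Z$ and put $\alpha_{ab}(h)=\zeta^a(hu_b)$. The iterated coproduct of $\Tr_Z$ is $\sum\alpha_{a_0a_1}\otimes\alpha_{a_1a_2}\otimes\dots\otimes\alpha_{a_{m-1}a_0}$. Using $U$, we may compute the factor belonging to a side with the edge oriented so that this side is on its left. By Lemma \ref{lem:fourier}, $T_-^{\alpha_{ab}}$ attaches $\zeta^a$ where the side begins and $u_b$ where it ends.

At a corner, the side that begins there comes first in the counterclockwise order around the vertex, and the side that ends there comes second. The two share one summation index. So the effect at the corner is
$$x\otimes y\longmapsto\sum_a(x\bt\zeta^a)\otimes(u_a\bt y).$$
Since $\Delta(1)$ fixes $c_Z$, the right side equals
$$\Delta^3(1)(x\otimes c_Z\otimes y)=(\id\bt\coev_Z\bt\id)\big(\Delta^2(1)(x\otimes1\otimes y)\big).$$
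The unit isomorphism $\id\otimes\eps\otimes\id$ sends $\Delta^2(1)(x\otimes1\otimes y)$ to $x\bt y$.
\end{proof}

\begin{theorem}\label{thm:comm}
The operators $A_\bv^K$ and $B_\bp^K$ are mutually commuting orthogonal projections. The range of $B_\bp^K$ is fixed by $C_c$ for every corner $c$ of $\bp$.
\end{theorem}

\begin{proof}
They are orthogonal projections by Lemmas \ref{lem:cocom} and \ref{lem:star}. Vertex operators commute with each other by Lemma \ref{lem:star}, and so do plaquette operators. The last claim is visible in Proposition \ref{prop:corner}.

The range of $A_\bv^K$ is spanned by the $\Phi_l(\xi)$ whose factor at $\bv$ lies in $\Lambda(X_1\bt\dots\bt X_n)$. Consider a corner of $\bp$ at $\bv$. As $\Lambda$ is cocommutative, we may start the list of half-edges so that this corner lies between $X_1$ and $X_2$. The map of Proposition \ref{prop:corner} is then a morphism of $H$-modules, so it preserves the range of $\Lambda$. Treating the corners one at a time, we see that $B_\bp^K$ preserves the range of $A_\bv^K$. Being self-adjoint, it commutes with $A_\bv^K$.
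\end{proof}

The \emph{Kitaev model based on $H$} is the Hamiltonian $\mathcal H^K=-\sum_\bv A_\bv^K-\sum_\bp B_\bp^K$ on $\LL^K$.

\begin{remark}\label{rem:g}
Take $H=H_\C$, with the bases $v_i^{ab}$ of the simple modules used in \cite{Ch}. Then $k$ and $g$ act on $v_i^{ab}$ by $d_a/D$ and $d_b/d_a$. Our $\Lambda$, $L_\pm$ and $T_-$ are those of \cite{Ch}, and $\lambda$ has the weights $d_i/D^2$ used there. We have added these weights to the inner product, and the factor $g$ to $T_+$.

The factor $g$ is needed. Let $\bp$ be an embedded polygon lying to the right of one of its edges. Without $g$, the vector inserted at the corner $(\bv,\bp)$ where this side ends is $\sum_a\zeta^a\otimes g^{-1}u_a$ instead of $c_Z$. Apply the plaquette operator to the state with all labels $\one$ that is fixed by all vertex operators. The component in which the sides of $\bp$ carry a simple $Z$ is a nonzero product over the vertices. Up to unit isomorphisms, its factor at $\bv$ is $\sum_ak\zeta^a\otimes g^{-1}u_a$. This is fixed by $\Lambda$ only if $g$ is a scalar on $Z$. But $g$ has the eigenvalues $d_Z$ and $d_Z^{-1}$ on $Z$. So the terms at $\bv$ and $\bp$ would fail to commute whenever some $d_Z>1$.
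\end{remark}

\section{Ground states}

Let $\LL_0^K$ be the common fixed space of the $A_\bv^K$. Let $\G^K(\Sigma,\Gamma)$ be its subspace fixed by all $B_\bp^K$. By Lemma \ref{lem:fourier} and \eqref{eq:Lambda}, there is a bijection
$$\Theta:\LL_0^K\to\LL_0^{LW},\qquad
\Phi_l\Big(\bigotimes_\bv\phi_\bv(k)\Big)\longmapsto\bigotimes_\bv\phi_\bv.$$
By Lemma \ref{lem:flip}, it does not depend on where the list of half-edges at a vertex begins.

\begin{theorem}\label{thm:ground}
Let $\C=\Rep(H)$. The map $\Theta$ is unitary, and $\Theta B_\bp^K=B_\bp^{LW}\Theta$ for every plaquette. With ancillas, it is implemented by a local circuit of depth two. In particular $\mathcal H^K$ is frustration-free, and there are canonical isomorphisms
$$\G^K(\Sigma,\Gamma)\cong\G^{LW}(\Sigma,\Gamma)\cong Z_{TV}(\Sigma).$$
\end{theorem}

\begin{proof}
The inner products of Lemmas \ref{lem:norm} and \ref{lem:fourier} multiply to \eqref{eq:LWip}, so $\Theta$ is unitary.

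The formula for $\Theta$ remains valid for labels that are not simple, if its right side is read as a string-net. Indeed, on both sides a morphism can be moved from one end of an edge to the other, so the labels can be decomposed into simple ones. By Proposition \ref{prop:corner}, $B_\bp^Z$ adds a $Z$-strand along each side of $\bp$ and joins consecutive strands by $\coev_Z$. This is the addition of a $Z$-loop in $\bp$. Summing with the weights $d_Z/(rD^2)$ gives $\Theta B_\bp^K=B_\bp^{LW}\Theta$. The isomorphisms follow, and $Z_{TV}(\Sigma)\neq0$.

For the circuit, put $Q=\bigoplus_{X\in\Irr\C}X$. The first layer applies on each edge the isometry $H\to Q\otimes Q$ given by Lemma \ref{lem:fourier}, producing one copy of $Q$ for each half-edge. The second layer applies at each vertex the partial isometry $\phi(k)\mapsto\phi$. Its output is the Levin-Wen state, with each edge label recorded at both ends. The gates in a layer have disjoint supports, and each extends to a unitary after adding ancillas.
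\end{proof}

Every unitary fusion category is the representation category of a $C^*$-quantum groupoid, for instance of its Kitaev-Kong algebra \cite{KK}. So Theorem \ref{thm:ground} applies to every Levin-Wen model, whatever its multiplicities, duals and Frobenius-Schur indicators. This is part (i) of the conjecture.

\section{Electric-magnetic duality}

Let $\Gamma^*$ be the dual lattice, with each dual edge pointing to the left of the original edge. We first compute the data of Section 3 for $H^*$.

\begin{lemma}\label{lem:dualdata}
We have $(\alpha\hat g)(h)=\alpha(S(k)^{-1}hS(k))$, $\hat\Lambda=\lambda$ and $\hat\lambda=\Lambda$.
\end{lemma}

\begin{proof}
For $z\in H_t$ put $\hat z=\eps(z\,\cdot\,)$, an element of the target subalgebra $(H^*)_t$. By \eqref{eq:base} and \eqref{eq:sep},
\begin{equation}\label{eq:hat}
(\hat z\alpha)(h)=\alpha(zh),\qquad(\alpha\hat z)(h)=\alpha(S(z)h).
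\end{equation}
The same construction for $H^*$ sends $\hat z$ back to $z$. So $z\mapsto\hat z$ is an anti-isomorphism $H_t\to(H^*)_t$, and $\hat\eps(\hat z)=\eps(z)$. By \eqref{eq:hat}, $\hat z$ is central exactly when $z\in H_t\cap H_s$. By symmetry, $\hat z\in(H^*)_t\cap(H^*)_s$ exactly when $z$ is central.

We claim that $\hat k$ is a positive multiple of the element given by Lemma \ref{lem:norm} for $H^*$. We have
$$T_-^{\hat k}x=\eps(x_{(1)}S(k))x_{(2)}=\eps(x_{(1)}k)x_{(2)}=xk=L_-^{S(k)}x.$$
Since $T_-$ is a faithful $*$-representation, $\hat k$ is positive and invertible. Applying the antipode to \eqref{eq:hat} gives $(\hat S(\hat k)\alpha)(h)=\alpha(hk)$ and $(\alpha\hat S(\hat k))(h)=\alpha(hS(k))$. Hence $\hat g=\hat k^{-1}\hat S(\hat k)$ satisfies
$$(\hat g\alpha)(h)=\alpha(k^{-1}hk),\qquad(\alpha\hat g)(h)=\alpha(S(k)^{-1}hS(k)),$$
and so $\hat g\alpha\hat g^{-1}=\alpha\circ S^2$. By the previous paragraph, the two normalizations of Lemma \ref{lem:norm} are exchanged, up to a scalar. This proves the claim and the first formula.

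By \eqref{eq:hat}, $\hat k\chi\hat k^{-1}=\chi(g^{-1}\,\cdot\,)=\lambda$. So $\chi$ is an idempotent. Write $\chi\circ\eps_t=\hat z$. By Lemma \ref{lem:int}, $\chi=\chi^2=\hat z\chi=\chi(z\,\cdot\,)$, which forces $z=1$. Thus $\chi$ fixes every invariant vector of an $H^*$-module. As $\chi$ is a left integral, its range is exactly the space of invariant vectors. The range of the orthogonal projection $\lambda$ is then $\hat k$ times this space, which is the range of $\hat\Lambda$. So $\hat\Lambda=\lambda$. Applying this to $H^*$ gives $\hat\lambda=\Lambda$.
\end{proof}

\begin{theorem}\label{thm:dual}
There is a unitary $H\to H^*$ which, applied on every edge, carries $A_h(\bv,\bp)$ to $\hat B_h(\bp,\bv)$ and $B_\alpha(\bv,\bp)$ to $\hat A_\alpha(\bp,\bv)$. It identifies the Kitaev model based on $H$ on $\Gamma$ with the Kitaev model based on $H^*$ on $\Gamma^*$, exchanging vertex and plaquette terms.
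\end{theorem}

\begin{proof}
Define a bijection $\F:H\to H^*$ by $(\F x)(y)=\chi(yx')$, where $x'=S(k)^{-1}x$. We show that
\begin{equation}\label{eq:F}
\F L_\pm^h=\hat T_\pm^h\F,\qquad\F T_\mp^\alpha=\hat L_\pm^\alpha\F.
\end{equation}
By Lemma \ref{lem:dualdata}, $(\hat T_+^h\beta)(y)=\beta(yS(k)^{-1}hS(k))$, which gives the relation for $L_+$. Next $(\hat T_-^h\beta)(y)=\beta(S^{-1}(h)y)$, and $\chi(wS(h))=\chi(S^{-1}(h)w)$ by \eqref{eq:k}. This gives the relation for $L_-$. By \eqref{eq:base}, $T_-$ commutes with left multiplication by $H_s$, so \eqref{eq:T} gives $\F(T_-^\alpha x)=\alpha\,\F x$. Finally, \eqref{eq:base} and \eqref{eq:sep} give $S(k)^{-1}x_{(1)}\otimes x_{(2)}=x'_{(1)}\otimes gx'_{(2)}$. So by \eqref{eq:right},
$$(\F T_+^\alpha x)(y)=\chi(yx'_{(1)})\,\alpha(gx'_{(2)}g)=\chi(y_{(1)}x')\,\alpha(S(y_{(2)}))=\big((\F x)\hat S(\alpha)\big)(y).$$

All the representations in \eqref{eq:F} are $*$-representations. Hence the unitary part in the polar decomposition of $\F$ also satisfies \eqref{eq:F}. The head, tail, left side and right side of an edge correspond to the right side, left side, head and tail of its dual, and counterclockwise orders agree. This proves the first claim. The second follows from Lemma \ref{lem:dualdata}.
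\end{proof}

\section{Excited states}

Let $V$ be any set of vertices and $P$ any set of plaquettes. Let $\G(V,P)\subset\LL^K$ be the common fixed space of the $A_\bv^K$ with $\bv\in V$ and the $B_\bp^K$ with $\bp\in P$. Let $F(V,P)\subset\Sigma$ be the union of all edge bands with the discs of $V$ and $P$. It is a compact surface.

By Lemma \ref{lem:cocom}, the functor $X\mapsto EX$ with the flips $E(X\bt Y)\to E(Y\bt X)$ satisfies \eqref{eq:trace}. Let $M_E\in\A$ represent it, so that $\A(M_E,I(X))=EX$. We label each boundary circle $\gamma$ of $F(V,P)$ as follows.
\begin{itemize}
\item If $\gamma$ is the whole boundary of an omitted vertex disc, put $M_\gamma=M_E$.
\item Otherwise $\gamma$ runs along omitted vertex discs in $m\ge0$ separate arcs. Put $M_\gamma=I(H^{\bt m})$, where $H$ is the regular module and $H^{\bt0}=\one$. Equivalently, each arc carries one incoming point labelled $H$.
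\end{itemize}

\begin{theorem}\label{thm:all}
For all $V$ and $P$ there is a canonical isomorphism
$$\G(V,P)\cong Z_{TV}\big(F(V,P);\{M_\gamma\}\big).$$
\end{theorem}

\begin{proof}
Call a corner \emph{closed} if its plaquette is in $P$. Let $\mathcal V$ be the common fixed space of the $A_\bv^K$ with $\bv\in V$ and the $C_c$ with $c$ closed. By Theorem \ref{thm:comm}, $\G(V,P)$ is the subspace of $\mathcal V$ fixed by the $B_\bp^K$ with $\bp\in P$. By Lemma \ref{lem:fourier}, $\mathcal V=\bigoplus_{l\text{ simple}}\bigotimes_\bv W_\bv$, where $W_\bv\subset X_1\otimes\dots\otimes X_n$ is as follows.
\begin{enumerate}
\item If $\bv\in V$, then $W_\bv=\Lambda(X_1\bt\dots\bt X_n)\cong\Hom(\one,X_1\bt\dots\bt X_n)$ by \eqref{eq:Lambda}.
\item If $\bv\notin V$ and all its corners are closed, then by Lemma \ref{lem:cocom}
$$W_\bv=E(X_1\bt\dots\bt X_n)=\A(M_E,I(X_1\bt\dots\bt X_n)).$$
\item Otherwise the corners that are not closed divide the half-edges at $\bv$ into runs. Then $W_\bv$ is the tensor product over the runs of the spaces $X_a\bt\dots\bt X_b\cong\Hom(H,X_a\bt\dots\bt X_b)$, where a morphism corresponds to its value at $1$.
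\end{enumerate}
These identifications are natural in the labels. In cases (1) and (2) they turn cyclic permutation of the factors into rotation, by Lemma \ref{lem:flip} and by the definition of $M_E$.

Let $F^\circ$ be $F(V,P)$ with a hole made in each plaquette of $P$, large enough to leave only a collar of that plaquette. Cut $F^\circ$ across every band and the adjacent collars. At a vertex of type (1) there remains a disc. At a vertex of type (2) there remains an annulus whose inner circle is labelled $M_E$. At a vertex of type (3) there remains one disc for each run, with an incoming point labelled $H$. The string-net spaces of these pieces are the spaces listed above. So Lemma \ref{lem:sk}(a) gives
$$\mathcal V\cong\Sk(F^\circ;\{M_\gamma\}).$$
As in the proof of Theorem \ref{thm:ground}, this identification is also valid for labels that are not simple.

Let $\bp\in P$. Each corner of $\bp$ lies within one of the pieces, and $\Delta(1)$ already acts trivially there. By Proposition \ref{prop:corner}, $B_\bp^Z$ inserts $\coev_Z$ at each of these corners. It therefore preserves $\mathcal V$ and adds a $Z$-loop around the hole in $\bp$. Thus $B_\bp^K$ is the operator $B^\omega$ of that hole. Lemma \ref{lem:sk}(b), applied to each hole, and Lemma \ref{lem:sk}(c) finish the proof.
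\end{proof}

Let $s$ be the unitary $S$-matrix of the modular category $\A\simeq Z(\C_{11})$, extended additively in its first index. Let $\eu$ denote the Euler characteristic.

\begin{cor}\label{cor:spec}
The dimension of $\G(V,P)$ is
$$N(V,P)=\prod_F\ \sum_{Y\in\Irr\A}s_{\one Y}^{\,\eu(F)}\prod_{\gamma\subset\partial F}s_{M_\gamma Y},$$
where $F$ runs over the components of $F(V,P)$. The joint eigenspace on which exactly the constraints in $V$ and $P$ hold has energy $-|V|-|P|$ and dimension
$$\sum_{V'\supset V,\ P'\supset P}(-1)^{|V'\setminus V|+|P'\setminus P|}N(V',P').$$
The partition function is $\Tr e^{-\beta\mathcal H^K}=\sum_{V,P}(e^\beta-1)^{|V|+|P|}N(V,P)$.
\end{cor}

\begin{proof}
Turaev-Viro spaces are the Reshetikhin-Turaev spaces of the center \cite{Bal}, so the first formula is the Verlinde formula \cite{BaK}. The other two follow by expanding products of the commuting projections, using $e^{\beta\Pi}=1+(e^\beta-1)\Pi$ for a projection $\Pi$.
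\end{proof}

\begin{example}
Let $H$ be the $13$-dimensional Kitaev-Kong algebra of the Fibonacci category, and let $\varphi$ be the golden ratio. As a module, $H\cong2\cdot\one\oplus3\tau\cong\tau^{\bt4}$. The projection $E$ selects the vectors $v_i^{aa}$, so the underlying object of $M_E$ is $2\cdot\one\oplus\tau$. A full rotation acts trivially on $EX$, so $M_E$ has trivial twist. Hence $M_E=\one\oplus\tau\bar\tau=I(\one)$.

The entry $s_{I(N),a\bar b}$ vanishes for $a\neq b$. For $a=b$ it is the value at $N$ of the character $\tau\mapsto\varphi$ or $\tau\mapsto-\varphi^{-1}$ of the fusion ring. So a component $F$ with nonempty boundary and $m$ arcs in total contributes
$$(1+\varphi^2)^{-\eu(F)}\varphi^{4m}+(1+\varphi^{-2})^{-\eu(F)}\varphi^{-4m}.$$
A single unconstrained edge is a disc with $m=2$, and the formula gives $13$.
\end{example}

Theorem \ref{thm:all} also gives the protected spaces of anyons, found for Hopf algebras in \cite{BK}. Take corners $(\bv_1,\bp_1),\dots,(\bv_n,\bp_n)$ with distinct vertices and distinct plaquettes, such that no other corner is of the form $(\bv_i,\bp_j)$. Let $V$ and $P$ consist of all other vertices and plaquettes, and let $\Sigma_n$ be $\Sigma$ with $n$ discs removed. For simple $Y\in\A$ put $K_Y=\A(I(H),Y)$. When $r=1$, this is the vector space underlying $Y\in Z(\Rep(H))$.

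\begin{cor}
In this situation
$$\G(V,P)\cong\bigoplus_{Y_1,\dots,Y_n\in\Irr\A}K_{Y_1}\otimes\dots\otimes K_{Y_n}\otimes Z_{TV}(\Sigma_n;Y_1,\dots,Y_n).$$
The operators $B_\alpha(\bv_i,\bp_i)A_h(\bv_i,\bp_i)$ span the action of $\bigoplus_Y\End(K_Y)$ on the $i$-th factor.
\end{cor}

\begin{proof}
Here $F(V,P)=\Sigma_n$ and every boundary label is $I(H)$. Decomposing it into simple objects gives the isomorphism.

Let $\alpha(y)=\zeta(yu)$ with $u\in Z$ and $\zeta\in Z^*$. The proof of Proposition \ref{prop:corner} shows that $B_\alpha A_h$ sends the vector $\xi$ of the single run at $\bv_i$ to $u\bt h\xi\bt\zeta$, and inserts $\coev_Z$ at the other corners of $\bp_i$. This amounts to gluing in an annulus with a $Z$-strand around it and the coupon $H\to Z\bt H\bt Z^*$, $1\mapsto u\bt h\bt\zeta$. By Lemma \ref{lem:sk}(a), these annuli span $\End_\A(I(H))$, which acts as $\bigoplus_Y\End(K_Y)$.
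\end{proof}

It remains to remove the assumption that $H$ is indecomposable. In general $H$ is a direct sum of indecomposable quantum groupoids, and we take $g,\Lambda,\lambda,\chi$ to be the sums of those of the summands. Then $\LL^K$ splits according to the summand chosen on each edge. Each term of the Hamiltonian preserves this splitting and vanishes unless all its edges carry the same summand. So Theorems \ref{thm:comm} and \ref{thm:dual} hold unchanged. The spaces in Theorems \ref{thm:ground} and \ref{thm:all} become direct sums over the choices of one summand of $H$ for each component of the surface.

\begin{thebibliography}{BMCA}

\bibitem[BA]{BA} O. Buerschaper and M. Aguado, \emph{Mapping Kitaev's quantum double lattice models to Levin and Wen's string-net models}, Phys. Rev. B 80 (2009), 155136.

\bibitem[BaK]{BaK} B. Bakalov and A. Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

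\bibitem[Bal]{Bal} B. Balsam, \emph{Turaev-Viro invariants as an extended TQFT III}, arXiv:1012.0560.

\bibitem[BCKA]{BCKA} O. Buerschaper, M. Christandl, L. Kong and M. Aguado, \emph{Electric-magnetic duality of lattice systems with topological order}, Nuclear Phys. B 876 (2013), 619--636.

\bibitem[BK]{BK} B. Balsam and A. Kirillov, Jr., \emph{Kitaev's lattice model and Turaev-Viro TQFTs}, arXiv:1206.2308.

\bibitem[BMCA]{BMCA} O. Buerschaper, J. M. Mombelli, M. Christandl and M. Aguado, \emph{A hierarchy of topological tensor network states}, J. Math. Phys. 54 (2013), 012201.

\bibitem[BNS]{BNS} G. B\"ohm, F. Nill and K. Szlach\'anyi, \emph{Weak Hopf algebras I. Integral theory and $C^*$-structure}, J. Algebra 221 (1999), 385--438.

\bibitem[BPW]{BPW} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, arXiv:1605.03523.

\bibitem[BS]{BS} G. B\"ohm and K. Szlach\'anyi, \emph{Weak Hopf algebras II. Representation theory, dimensions, and the Markov trace}, J. Algebra 233 (2000), 156--212.

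\bibitem[C+]{C+} L. Chang et al., \emph{On enriching the Levin-Wen model with symmetry}, J. Phys. A 48 (2015), 12FT01.

\bibitem[Ch]{Ch} L. Chang, \emph{Kitaev models based on unitary quantum groupoids}, J. Math. Phys. 55 (2014), 041703.

\bibitem[JTK]{JTK} Z. Jia, S. Tan and D. Kaszlikowski, \emph{Weak Hopf symmetry and tube algebra of the generalized multifusion string-net model}, arXiv:2403.04446.

\bibitem[JTKC]{JTKC} Z. Jia, S. Tan, D. Kaszlikowski and L. Chang, \emph{On weak Hopf symmetry and weak Hopf quantum double model}, Comm. Math. Phys. 402 (2023), 3045--3107.

\bibitem[Kir]{Kir} A. Kirillov, Jr., \emph{String-net model of Turaev-Viro invariants}, arXiv:1106.6033.

\bibitem[Kit]{Kit} A. Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Physics 303 (2003), 2--30.

\bibitem[KK]{KK} A. Kitaev and L. Kong, \emph{Models for gapped boundaries and domain walls}, Comm. Math. Phys. 313 (2012), 351--373.

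\bibitem[Kon]{Kon} L. Kong, \emph{Some universal properties of Levin-Wen models}, arXiv:1211.4644.

\bibitem[LW]{LW} M. Levin and X.-G. Wen, \emph{String-net condensation: a physical mechanism for topological phases}, Phys. Rev. B 71 (2005), 045110.

\bibitem[M+]{M+} A. Moln\'ar et al., \emph{Matrix product operator algebras I: representations of weak Hopf algebras}, arXiv:2204.05940.

\bibitem[MV]{MV} C. Meusburger and T. Vo\ss, \emph{Mapping class group actions from Hopf monoids and ribbon graphs}, Quantum Topol. 12 (2021).

\bibitem[NV]{NV} D. Nikshych and L. Vainerman, \emph{Finite quantum groupoids and their applications}, in New directions in Hopf algebras, MSRI Publ. 43 (2002), 211--262.

\bibitem[OPR]{OPR} Y. Ogata, D. P\'erez-Garc\'ia and A. Ruiz-de-Alarc\'on, \emph{Haag duality for 2D quantum spin systems}, arXiv:2509.23734.

\bibitem[R+]{R+} A. Ritz-Zwilling et al., \emph{Partition function of the Kitaev quantum double model}, preprint, 2025.

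\end{thebibliography}

\end{document}
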